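\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Magnetized Black Holes on Taub-Nut Instanton\\ for Arbitrary Dilaton Coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct static magnetized black holes on the Taub-Nut instanton in 5D Einstein-Maxwell-dilaton gravity for every dilaton coupling $a$, including pure Einstein-Maxwell theory. Previously they were known only for $a^2=8/3$. A black hole exists for any horizon interval, fibre length and magnetic flux. In the $U(2)$-symmetric class it is unique if $a^2\ge 2/3$, while for $a^2<13/33$ arbitrarily many black holes can share these data. Magnetized Kaluza-Klein monopoles can carry an arbitrary flux exactly when $a^2\ge 2/3$, and infinitely many of them can have the same flux exactly when $a^2<13/33$. The Smarr-like relations and the first law are established for all couplings.
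\end{abstract}

\section{Introduction}

Five-dimensional gravity admits black holes with the asymptotics of a gravitational instanton. The basic example is the squashed black hole of Ishihara and Matsuno \cite{IM}. It sits on the Taub-Nut instanton and becomes the Kaluza-Klein monopole \cite{GP,Sorkin} when the horizon shrinks away. Other members of this class are surveyed in \cite{CT}.

A black hole is usually placed in a magnetic field by a Harrison-type transformation \cite{Ernst,Y05}. In 5D Einstein-Maxwell-dilaton (EMd) gravity with a general coupling $a$, this method needs a hypersurface orthogonal Killing field, whereas the Taub-Nut fibre is twisted. Nedkova and Yazadjiev \cite{NY1} solved the problem for $a^2=8/3$, where the theory is a reduction of 6D vacuum gravity. They found a magnetized black hole and a magnetized monopole and derived their Smarr-like relations. The same coupling was studied further in \cite{NY2}. Kaluza-Klein black holes with magnetic flux are also known in minimal supergravity \cite{TM}. Both theories have a hidden symmetry, which EMd gravity lacks for $a^2\neq 8/3$ \cite{Y11}. We know of no corresponding solution for any other coupling.

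The classification problem is in a similar state. Uniqueness theorems based on the interval structure, the charges and the magnetic fluxes hold in minimal supergravity \cite{Tomizawa,Armas} and in certain sectors of EMd gravity \cite{Y10,Y11}. The EMd theorems do not cover Taub-Nut asymptotics, although the solution of \cite{NY1} is fixed by data of the same kind.

In this paper we remove the restriction on the coupling. We reduce the field equations to a three-dimensional dynamical system and obtain all regular static magnetic solutions with $U(2)$ symmetry from its orbits. The interval structure and the flux determine the black hole for $a^2\ge2/3$. For $a^2<13/33$, and so in Einstein-Maxwell theory, they do not even bound the number of black holes uniformly.

The non-uniqueness comes from oscillations about a singular solution, a mechanism familiar from semilinear elliptic equations \cite{JL}. Singular attractors also occur for fluxbranes \cite{GS}. Einstein-Maxwell solutions with our symmetry, but with anti-de Sitter asymptotics, were found numerically in \cite{BKNR}, where a maximal field for the solitons was observed. All our arguments are analytic.

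Section 2 describes the solutions and states the classification theorem, which is proved in Section 3. The physical quantities are computed in Section 4. Section 5 contains the Smarr-like relations and the first law.

\section{Magnetized Solutions}

\subsection{Field equations}

The action of the theory is
\begin{equation}
I=\frac1{16\pi}\int d^5x\sqrt{-g}\left(R-2\partial_\mu\varphi\,\partial^\mu\varphi-e^{-2a\varphi}F_{\mu\nu}F^{\mu\nu}\right).
\end{equation}
It is convenient to use the parameter $\gamma=a^2+\frac13$. We consider static, purely magnetic fields invariant under the action of $U(2)$ on $S^3$,
\begin{equation}\label{ansatz}
\begin{aligned}
ds^2&=-e^{2u}dt^2+e^{2u+4b+2c}d\tau^2+e^{2b}d\Omega^2+e^{2c}\sigma^2,\\
F&=-r_\infty\,d(\Phi\,\sigma),\qquad \sigma=d\psi/r_\infty+\cos\theta\,d\phi .
\end{aligned}
\end{equation}
Here $d\Omega^2$ is the metric of the unit two-sphere, $\psi$ has period $L=4\pi r_\infty$, and $u,b,c,\varphi,\Phi$ depend only on $\tau$. At infinity we require that $b\to\infty$, $u\to0$, $\varphi\to0$, $e^c\to r_\infty$, and that $\Phi$ has a finite limit. In terms of the proper distance $\ell$ from the inner boundary, we call the solution
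\begin{itemize}
\item a \emph{black hole} if it ends on a non-degenerate horizon, where $e^u/\ell$, $b$, $c$, $\varphi$, $\Phi$ are smooth and even in $\ell$, and $e^u/\ell\to\kappa_H>0$;
\item a \emph{monopole} if it closes off at a nut, where $e^b/\ell$, $e^c/\ell$, $u$, $\varphi$, $\Phi/\ell^2$ are smooth and even in $\ell$, and the first two tend to $1/2$.
\end{itemize}

Denote $d/d\tau$ by a dot and define
\begin{equation}
\begin{gathered}
q=e^{u+2c},\qquad h=r_\infty e^{-a\varphi-c}\,\Phi,\qquad p=r_\infty e^{-a\varphi-c}\,\dot\Phi/q,\\
z=2hp,\qquad D=h^2-p^2,\qquad \Sigma=h^2+p^2 .
\end{gathered}
\end{equation}
The field equations consist of
\begin{equation}\label{FE}
\begin{gathered}
\ddot u=\tfrac23q^2\Sigma,\qquad \ddot\varphi=-aq^2\Sigma,\qquad \ddot u+2\ddot c=q^2(1+2D),\\
\ddot u+\ddot b+\ddot c=e^{2(u+b+c)},\qquad
\frac{d}{d\tau}\left(e^{-2a\varphi-2c}\dot\Phi\right)=e^{-2a\varphi+2u+2c}\Phi ,
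\end{gathered}
\end{equation}
and the constraint
\begin{equation}\label{constraint}
(\dot u+\dot b+\dot c)^2-e^{2(u+b+c)}=\tfrac34\dot u^2+\tfrac14(\dot u+2\dot c)^2+\dot\varphi^2-q^2\left(\tfrac14+D\right).
\end{equation}

The Maxwell equation implies $d(qz)/d\tau=2q^2\Sigma$, so there are three first integrals. Evaluating them on the inner boundary, we find
\begin{equation}\label{integrals}
\dot u=\mu+\tfrac13qz,\qquad \dot\varphi=-\tfrac a2qz,\qquad (\dot u+\dot b+\dot c)^2=\mu^2+e^{2(u+b+c)} .
\end{equation}
For a black hole with horizon area $A_H$ we have $\mu=\kappa_HA_H/16\pi^2$, and for a monopole $\mu=0$. We write $\mu=\frac12r_+r_\infty$ and introduce a radial coordinate by $e^{2(u+b+c)}=r_\infty^2r(r-r_+)$. Then $\dot r=r_\infty r(r-r_+)$.

Now put
\begin{equation}
q=r_\infty^2e^y,\qquad m=\mu/q,\qquad W=\dot y/q,\qquad n=m+\gamma z .
\end{equation}
The constraint (\ref{constraint}) becomes
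\begin{equation}\label{W}
W^2=1+m^2+G,\qquad G=4D-2mz-\gamma z^2 .
\end{equation}
Near the inner boundary $W$ is positive, and we shall see that it stays so. We therefore take $y$ as the independent variable and denote $d/dy$ by a prime. Since $\dot c+a\dot\varphi=\frac12q(W-n)$, the Maxwell equation and the definitions give the autonomous system
\begin{equation}\label{system}
m'=-m,\qquad h'=\frac{2p+nh}{2W}-\frac h2,\qquad p'=\frac{2h-np}{2W}-\frac p2 ,
\end{equation}
where $W$ is the positive root of (\ref{W}). It implies
\begin{equation}\label{aux}
\begin{gathered}
z'=\frac{2\Sigma}W-z,\qquad D'=\frac{n\Sigma}W-D,\\
G'=2mz+\gamma z^2-G,\qquad W'=\frac{1+2D}W-W .
\end{gathered}
\end{equation}

Spatial infinity lies at $y=0$, where $m=2\pi r_+/L$. Integrating (\ref{integrals}), we express the solution through an orbit of (\ref{system}) on $-\infty<y\le0$:
\begin{equation}\label{solution}
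\begin{aligned}
ds^2&=-e^{2u}dt^2+e^{-u}\Big[e^{-y}\left(dr^2+r(r-r_+)d\Omega^2\right)+e^{y}(d\psi+r_\infty\cos\theta\,d\phi)^2\Big],\\
e^{2u}&=\Big(1-\frac{r_+}r\Big)V^{1/3},\qquad \varphi=-\frac a4\ln V,\qquad \Phi=h\,e^{a\varphi+(y-u)/2}.
\end{aligned}
\end{equation}
The functions $V$ and $r$ are given by
\begin{equation}\label{quad}
\ln V=-2\int_y^0\frac zW\,dy,\qquad \int_r^\infty\frac{r_\infty\,dr}{r(r-r_+)}=\int_y^0\frac{e^{-y}}W\,dy .
\end{equation}
Conversely, (\ref{W})--(\ref{aux}) show that these fields satisfy all of (\ref{FE}) and (\ref{constraint}). They are analytic in $1/r$ at infinity and have the required limits there.

\subsection{Regularity}

At both kinds of inner boundary, the system (\ref{system}) takes the form
\begin{equation}\label{fuchs}
x\frac{d\omega_1}{dx}=xf_1,\qquad x\frac{d\omega_2}{dx}=-l\,\omega_2+xf_2 ,
\end{equation}
with $l>0$ and analytic $f_i(x,\omega_1,\omega_2)$. Its bounded solutions satisfy
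\[
\omega_1=\omega_1(0)+\int_0^xf_1\,dx,\qquad \omega_2=x^{-l}\int_0^xx^lf_2\,dx .
\]
For small $x$ these equations define a contraction. Hence there is exactly one bounded solution for each $\omega_1(0)$, and it is analytic in $x$ and $\omega_1(0)$ (compare \cite{BFM}).

At a horizon we take $x=m^{-2}$, $\omega_1=h$ and $\omega_2=2mp-h$. These are bounded by the regularity conditions. The ratios $W/m$ and $n/m$ are analytic and equal to $1+O(x)$. Thus $h'=O(x)$ and $(mp)'=h-2mp+O(x)$, which is (\ref{fuchs}) with $l=1$. We obtain one \emph{black hole orbit} for each horizon value $h_H$ of $h$, and on it
\begin{equation}\label{hor}
h=h_H+O(x),\qquad mz=h_H^2+O(x),\qquad G=2h_H^2+O(x).
\end{equation}

At a nut we have $m=0$, and we take $x=e^y$ and $\omega_{1,2}=(h\pm p)/\sqrt x$. This gives (\ref{fuchs}) with $l=2$. A shift of $y$ rescales $\omega_1(0)$, so there is a single orbit $\Gamma$ with $\omega_1(0)>0$. On it $z$ has a simple zero at $x=0$, and (\ref{aux}) gives
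\begin{equation}\label{nut}
G=\tfrac13\gamma z^2\,(1+O(x)),\qquad D=\tfrac13\gamma z^2\,(1+O(x)).
\end{equation}

The system is invariant under $(h,p)\to(-h,-p)$, and $h=p=0$ gives the vacuum solutions. It is therefore enough to study $\Gamma$ and the black hole orbits with $h_H>0$. We claim that they exist for all real $y$ and satisfy
\begin{equation}\label{bounds}
0<p<h,\qquad 0<G<4h^2,\qquad z+m-W<4/\gamma .
\end{equation}
Indeed, $h$ and $p$ are positive initially, and the flow points into the positive quadrant along its sides. By (\ref{aux}) the function $e^yG$ increases, and it starts from zero. Hence $G>0$ and $W>1$. Equation (\ref{W}) then gives $p<h$, $G<4h^2$ and $\gamma p^2<1$. The function $w=z+m-W$ starts from $0$ or $-1$ and obeys
\[
w'=\frac{4p^2-1}W-w<\frac4\gamma-w ,
\]
which proves the last bound. This bound makes $G'$ at most linear in $G$ on any finite range of $y$. Therefore $G$, $z$, $D$ and $\Sigma$ cannot blow up, and the claim follows.

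Any point of these orbits can be chosen as $y=0$. Let us check that the resulting solution (\ref{solution}) is regular.

For a black hole orbit, (\ref{quad}) gives
\[
\ln\Big(1-\frac{r_+}r\Big)=-2\int_y^0\frac mW\,dy=\ln x+\mbox{an analytic function of }x .
\]
Thus $r-r_+$ is an analytic coordinate at $x=0$. The functions $V$, $e^{y-u}$ and $\Phi$ are analytic there, and the first two are positive. It follows that $g_{tt}$ has a simple zero, $g_{rr}$ has a simple pole, and the three-sphere has finite size. So $r=r_+$ is a regular non-degenerate horizon.

On $\Gamma$ we have $W=1+O(x^2)$, so (\ref{quad}) gives $r_\infty/r=1/x+{}$an analytic function. Consequently $V$, $\Phi/r$ and $\Lambda=re^{-y}/r_\infty$ are analytic in $r$, with $V(0)>0$ and $\Lambda(0)=1$. With $r=\varrho^2/4r_\infty$, the square bracket in (\ref{solution}) equals
\[
\Lambda\,ds^2(\mathbb R^4)+\frac{\Lambda^{-1}-\Lambda}{4\varrho^2}\,(\varrho^2\sigma)^2 .
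\]
Since $\varrho^2\sigma$ is a polynomial 1-form on $\mathbb R^4$, the metric and the Maxwell field are analytic at the nut.

\subsection{Exact solutions}

For $\gamma=3$, the solution of \cite{NY1} is (\ref{solution}) with
\[
V=\frac{1}{1+\lambda^2}\Big(1+\frac{\lambda^2r}{r+r_0}\Big),\qquad h=-\frac\lambda2\sqrt{\frac r{r+r_0}},\qquad r_\infty^2=\frac{r_0(r_0+r_+)}{1+\lambda^2}.
\]

A new closed-form solution comes from the equilibria of (\ref{system}). An equilibrium with $z>0$ must have $m=0$, $G=\gamma z^2$ and $2\Sigma=Wz$. Since $\Sigma^2=D^2+z^2$, this requires $\gamma(1-\gamma)z^2=3$. So the open quadrant contains no equilibrium for $\gamma\ge1$. For $\gamma<1$ it contains exactly one, $P_*$, at which
\begin{equation}\label{star}
z_*^2=\frac3{\gamma(1-\gamma)},\qquad W_*^2=\frac{4-\gamma}{1-\gamma},\qquad h_*^2=\frac{3+\sqrt{3(4-\gamma)/\gamma}}{4(1-\gamma)} .
\end{equation}
With $H=1+W_*r_\infty/r$ and $\nu=z_*/W_*$, the corresponding solution is
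\begin{equation}\label{critical}
\begin{aligned}
ds^2&=-H^{-2\nu/3}dt^2+H^{\nu/3}\Big[H(dr^2+r^2d\Omega^2)+H^{-1}(d\psi+r_\infty\cos\theta\,d\phi)^2\Big],\\
\varphi&=\tfrac12a\nu\ln H,\qquad \Phi=h_*H^{(\gamma\nu-1)/2}.
\end{aligned}
\end{equation}
In Einstein-Maxwell theory $\nu^2=27/11$, $W_*^2=11/2$ and $h_*^2=\frac38(3+\sqrt{33})$. This solution is singular at $r=0$, where $e^{-2a\varphi}F_{\mu\nu}F^{\mu\nu}$ diverges like $r^{\nu/3-1}$. It nevertheless controls the regular solutions.

\subsection{Interval structure and classification}

The canonical coordinates of (\ref{solution}) are $\sqrt{r(r-r_+)}\sin\theta$ and $(r-r_+/2)\cos\theta$. In the basis $\{\partial_t,\partial_\psi,\partial_\phi\}$, the interval structure consists of
\begin{itemize}
\item a semi-infinite axis at $\theta=\pi$, with direction $(0,r_\infty,1)$;
\item a horizon interval of length $r_+$, which is absent for a monopole;
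\item a semi-infinite axis at $\theta=0$, with direction $(0,-r_\infty,1)$.
\end{itemize}
As in \cite{Y10}, the interval structure means the lengths of the intervals and the directions of the axes. It is thus equivalent to the pair $(r_+,L)$. The magnetic flux, defined as in \cite{NY1}, is
\begin{equation}
\Psi=\int_{S^2_\infty}F=L\,h|_{y=0} .
\end{equation}
For $a^2<2/3$ we denote by $\Psi_*=Lh_*$ the flux of (\ref{critical}).

\medskip
\noindent{\bf Theorem.} {\it Fix the coupling $a$ and the length $L>0$. The following holds for the solutions of the form (\ref{ansatz}).
\begin{enumerate}
\item For every $r_+>0$ and every real $\Psi$ there is at least one black hole, and there are only finitely many.
\item The black hole is unique if $a^2\ge2/3$. For any $a$, it is unique if $r_+\ge L$.
\item If $a^2\ge2/3$, there is exactly one monopole for every $\Psi$. If $a^2<2/3$, there is a finite $\Psi_{\max}\ge\Psi_*$ such that monopoles exist for $|\Psi|<\Psi_{\max}$ and do not exist for $|\Psi|>\Psi_{\max}$.
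\item If $a^2<13/33$, there are infinitely many monopoles with $\Psi=\Psi_*$. If $a^2\ge13/33$, there are finitely many for every $\Psi$.
\item If $a^2<13/33$, then for every integer $K$ there is an $\varepsilon>0$ such that at least $K$ pairwise non-isometric black holes exist whenever $0<r_+<\varepsilon L$ and $|\Psi-\Psi_*|<\varepsilon L$.
\end{enumerate}}

The thresholds in statements 3 and 4 are sharp. The theorem does not decide whether black holes with $r_+<L$ are unique for $13/33\le a^2<2/3$, and it does not address solutions with less symmetry.

\section{Existence and Uniqueness}

\subsection{Existence}

Let $\mathcal H(m,h_H)$ be the value of $h$ on the black hole orbit $h_H$ at the point with coordinate $m$. By Section 2, the black holes with data $(r_+,L,\Psi)$ correspond one-to-one to the roots $h_H$ of
\begin{equation}\label{shoot}
\mathcal H(2\pi r_+/L,\,h_H)=\Psi/L .
\end{equation}
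The function $\mathcal H$ is analytic and odd in $h_H$, and it is positive for $h_H>0$. We show that it tends to infinity with $h_H$.

Let $m_\infty$ and $h_\infty$ denote the values of $m$ and $h$ at $y=0$. Since $G/m$ increases, (\ref{bounds}) gives $G<4h_\infty^2m/m_\infty$ for $y\le0$. Moreover,
\[
(\ln h^2)'=\frac{2p/h+n}W-1>\frac mW-1>-\frac{1+G}{2m^2} .
\]
Integrating from $-\infty$ to $0$, we obtain
\begin{equation}
h_H^2\le h_\infty^2\exp\frac{1+8h_\infty^2}{4m_\infty^2} .
\end{equation}
Hence $\mathcal H\to\infty$ as $h_H\to\infty$, and (\ref{shoot}) always has a root. The roots form a bounded set, which is finite by analyticity. This proves statement 1.

\subsection{Uniqueness}

We show that $\mathcal H$ is strictly increasing in $h_H$ under either hypothesis of statement 2. Define $\beta>0$ by $e^\beta=h/p$, and put
\begin{equation}
\begin{gathered}
S=\sinh\beta=D/z,\qquad C=\cosh\beta=\Sigma/z,\\
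X=S^2/C^2,\qquad j=W/C,\qquad v=n/S .
\end{gathered}
\end{equation}
From (\ref{system}) we have $\beta'=(n-2S)/W$.

These variables obey an algebraic bound. Since $G=z(4S-m-n)$ is positive, we have $0<v<4$ and $m<2S$. Let $\gamma_0=\min(\gamma,1)$. Using $z=(n-m)/\gamma$, we find
\[
\gamma_0(W^2-1)\le m^2+(n-m)(4S-m-n)=n(4S-n)-2m(2S-m).
\]
Therefore
\begin{equation}\label{jbound}
j^2\le 1-X+X\,v(4-v)/\gamma_0 .
\end{equation}

Let $\delta$ denote the derivative with respect to $h_H^2$ at fixed $m$ on the black hole orbits, or the derivative $d/dy$ on $\Gamma$. In both cases $\delta m=0$, and the algebraic relations give
\begin{equation}\label{dD}
2\delta D=W\delta W+n\,\delta z,\qquad C\,\delta\Sigma=S\,\delta D+\delta z .
\end{equation}
Linearizing (\ref{aux}), we obtain
\begin{equation}\label{lin}
\begin{aligned}
\delta W'&=\frac nW\,\delta z-\frac{1+2D}{W^2}\,\delta W,\\
\delta z'&=\Big(\frac{Sn+2}{CW}-1\Big)\delta z+\Big(\frac SC-\frac{2\Sigma}{W^2}\Big)\delta W .
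\end{aligned}
\end{equation}
Introduce $A=W\delta W$ and $B=C\delta W-S\delta z$, so that $S\delta z=A/j-B$. Then (\ref{lin}) and the equation for $\beta'$ give
\begin{equation}\label{AB}
\begin{aligned}
A'&=n\,\delta z-A=\Big(\frac vj-1\Big)A-vB,\\
B'&=\frac{(1-X)(1-j^{-2})}j\,A-\Big(1+\frac{X(2-v)}j\Big)B .
\end{aligned}
\end{equation}
The ratio $\zeta=B/A$ satisfies the Riccati equation
\begin{equation}\label{riccati}
j\zeta'=vj\,\zeta^2-\big[v(1-X)+2X\big]\zeta+(1-X)(1-j^{-2}).
\end{equation}
At a horizon, (\ref{hor}) gives $A\to1$ and $B\to0$. At a nut, (\ref{nut}) gives $A=\frac13\gamma z^2(1+O(x))$ and $B=O(x^3)$. In both cases $A$ is initially positive, and $\zeta\to0$ as $y\to-\infty$.

Suppose that there is a constant $\zeta_0>0$ such that, along the orbit, $j\zeta_0<1$ and the right-hand side of (\ref{riccati}) is negative at $\zeta=\zeta_0$. As long as $A>0$, we then have $\zeta<\zeta_0$, and hence $S\delta z=A(1/j-\zeta)>0$. By (\ref{AB}) the function $e^yA$ increases, so $A$ never vanishes. Together with (\ref{dD}) and $2h^2=\Sigma+D$, this yields
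\begin{equation}\label{mono}
\delta W>0,\qquad \delta z>0,\qquad \delta h>0 .
\end{equation}
It remains to find $\zeta_0$.

\paragraph{The case $r_+\ge L$.} For $y\le0$ we have $m\ge2\pi$, so $S>\pi$ and $1-X<4/41$. Since $\gamma_0\ge1/3$, the bound (\ref{jbound}) gives $j^2\le\max\{1,3v(4-v)\}$. Thus $j^2\le12$ and $vj\le9$. At $\zeta=1/9$ the right-hand side of (\ref{riccati}) is at most
\[
\tfrac19-\tfrac29X+\tfrac{11}{12}(1-X)=-\tfrac19+\tfrac{41}{36}(1-X)<0 .
\]
We can take $\zeta_0=1/9$.

\paragraph{The case $a^2\ge2/3$.} Now $\gamma_0=1$, and (\ref{jbound}) reads $j^2\le1+QX$ with $Q=v(4-v)-1$. In particular $j\le2$. We take $\zeta_0=1/3$ and must prove that
\begin{equation}\label{E}
E=v\Big(1-X-\frac j3\Big)+2X-3(1-X)(1-j^{-2})>0
\end{equation}
for $0<v<4$ and $0<X<1$. Since $E$ decreases with $j$, we may assume that $j^2=1+QX$. Put $s=v-2$, so that $Q=3-s^2$.

First let $|s|>3/2$. Then $Q\le\frac32\min(v,\frac12)$. Using $j\le1+\frac38X$ and $1-j^{-2}\le QX$, we get
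\[
E\ge v\left(\tfrac23-\tfrac98X\right)+2X-\tfrac92\min\left(v,\tfrac12\right)X(1-X).
\]
The right-hand side is affine in $v$ on $[0,\frac12]$ and on $[\frac12,4]$. Its values at $v=0,\frac12,4$ are
\[
2X,\qquad \tfrac13-\tfrac{13}{16}X+\tfrac94X^2,\qquad \tfrac83-\tfrac{19}4X+\tfrac94X^2 .
\]
Both quadratics have negative discriminant, so $E>0$.

Now let $|s|\le3/2$, so that $Q>0$. Eliminating $X$ and using $j\le j^2/3+3/4$, we find
\begin{align*}
QE&=(5-v)j^2+3(Q+1)j^{-2}-\tfrac13vQj+(v-3)Q+v-8\\
&\ge E_1j^2+3(4-s^2)j^{-2}-E_0\ \ge\ \sqrt{12(4-s^2)E_1}-E_0 ,
\end{align*}
where
\[
E_1=\tfrac19(21-12s+2s^2+s^3)>0,\qquad E_0=\tfrac14(42-13s-6s^2+3s^3).
\]
It suffices to show the positivity of
\[
48\big[12(4-s^2)E_1-E_0^2\big]=84+204s+173s^2-200s^3-2s^4+44s^5-27s^6 .
\]
For $-3/2\le s\le0$ this polynomial equals
\[
(84+204s+173s^2)+|s|^3\left(200-2|s|-44s^2-27|s|^3\right).
\]
The first bracket has negative discriminant, and the second is at least $55/8$. For $0\le s\le3/2$ it equals
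\[
84+s\,(204+173s-200s^2-2s^3)+s^5(44-27s).
\]
Both brackets are concave and are positive at $s=0$ and $s=3/2$. This proves (\ref{E}), and statement 2 follows from (\ref{mono}).

\subsection{Magnetized monopoles}

The monopoles with given $L$ and $\Psi>0$ correspond one-to-one to the points of $\Gamma$ at which $h=\Psi/L$.

For $\gamma\ge1$, the inequalities (\ref{mono}) say that $W$, $z$ and $h$ increase strictly along $\Gamma$. If $h$ were bounded, then by (\ref{bounds}) the orbit would converge to an equilibrium with $z>0$. There is no such equilibrium. Hence $h$ takes every positive value exactly once.

Let now $\gamma<1$. We show that $\Gamma$ converges to $P_*$. On $\Gamma$ we have
\[
2WW'=1+\gamma z^2-W^2<1+\gamma(W+4/\gamma)^2-W^2 ,
\]
which is negative for large $W$. Hence $W$ and $z$ are bounded, and $\Gamma$ lies in a compact set on which $W\ge1$.

The orbit cannot return to the origin. Indeed, $z'=z(2C-W)/W$ and
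\[
4C^2-W^2=(2S-z)^2+3-m^2+2mz+(\gamma-1)z^2 ,
\]
so that, on $\Gamma$ and on the black hole orbits,
\begin{equation}\label{zinc}
z'>0\qquad\mbox{whenever } 0<z\le1\mbox{ and }m\le1 .
\end{equation}

There are also no periodic orbits. At $m=0$ the system can be written as
\[
h'=-\tfrac14\partial_pW-\tfrac12h,\qquad p'=\tfrac14\partial_hW-\tfrac12p .
\]
Its divergence is $-1$ on the simply connected domain $4p^2(1+\gamma h^2)<1+4h^2$, and Bendixson's criterion applies. By the Poincar\'e-Bendixson theorem \cite{Hartman}, the limit set of $\Gamma$ must contain an equilibrium, which can only be $P_*$.

At $P_*$ we have $S=\gamma z_*/2$ and $C=W_*/2$, and (\ref{lin}) reduces to
\begin{equation}\label{linstar}
\delta W'=\gamma\nu\,\delta z-\delta W,\qquad \delta z'=-(1-\gamma)\nu\,\delta W .
\end{equation}
The eigenvalues are
\begin{equation}\label{eigen}
\alpha_\pm=-\frac12\pm\frac12\sqrt{\frac{11\gamma-8}{4-\gamma}} .
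\end{equation}
Their real parts are negative, so $P_*$ is a sink and $\Gamma$ converges to it. Statement 3 follows with $\Psi_{\max}=L\sup_\Gamma h$.

The nature of the sink changes at $\gamma=8/11$, that is, at $a^2=13/33$. Below this value $P_*$ is a focus and $\Gamma$ spirals into it. Then $h-h_*$ changes sign infinitely often, and there are infinitely many monopoles with $\Psi=\Psi_*$.

For $8/11\le\gamma<1$ the point $P_*$ is a node, and the tangent to $\Gamma$ tends to an eigenvector of (\ref{linstar}) \cite{Hartman}. Since $\alpha_\pm>-1$, the components $\delta W$ and $\delta z$ of an eigenvector have the same sign. By (\ref{dD}) it has $\delta h\ne0$. Thus $h$ is strictly monotonic near both ends of $\Gamma$. Being analytic, it takes each value finitely many times. This proves statement 4.

\subsection{Non-uniqueness of the black holes}

Let $\gamma<8/11$. We transfer the oscillations of $\Gamma$ to the black hole orbits with small $h_H$.

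The origin is a hyperbolic equilibrium of (\ref{system}). The eigenvalues belonging to $m$, $h-p$ and $h+p$ are $-1$, $-3/2$ and $1/2$. The unstable manifold consists of the origin, $\Gamma$ and $-\Gamma$, and the vacuum orbit $h=p=0$ lies in the stable manifold. Since $z_*>1$, it follows from (\ref{zinc}) that $\Gamma$ crosses the surface $z=1$ transversally at a single point $P_0$.

As $h_H\to0^+$, the black hole orbit passes arbitrarily close to the origin, because it approximates the vacuum orbit. By (\ref{zinc}) it does not converge to the origin, and it always has $h>0$. The Hartman-Grobman theorem \cite{Hartman} implies that it leaves along $\Gamma$ and passes arbitrarily close to $P_0$. Using (\ref{zinc}) again, we see that for small $h_H$ it crosses $z=1$ exactly once in the region $m\le1$, and does so transversally. The crossing point $P(h_H)$ is continuous in $h_H$ and tends to $P_0$. Its $m$-coordinate $m_1(h_H)$ is positive and tends to zero.

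Choose $0<y_0<y_1<\dots<y_K$ and $\varepsilon_1>0$ such that the flow of $P_0$ for the time $y_i$ gives $(-1)^i(h-h_*)>2\varepsilon_1$. By continuity there is an $\eta>0$ such that, for all $0<h_H\le\eta$, the flow of $P(h_H)$ for the time $y_i$ gives $(-1)^i(h-h_*)>\varepsilon_1$.

Fix any $m<m_1(\eta)e^{-y_K}$. The time needed to flow from $P(h_H)$ to the level $m$ is $\ln(m_1(h_H)/m)$. It is continuous in $h_H$, tends to $-\infty$ as $h_H\to0$, and exceeds $y_K$ at $h_H=\eta$. Let $\eta_i$ be the smallest $h_H$ for which it equals $y_i$. Then $\eta_0<\eta_1<\dots<\eta_K$ and
\[
(-1)^i\big(\mathcal H(m,\eta_i)-h_*\big)>\varepsilon_1 .
\]
If $|\Psi/L-h_*|<\varepsilon_1$, equation (\ref{shoot}) has a root in each of the $K$ intervals $(\eta_{i-1},\eta_i)$. We show in the next section that different roots give different masses or tensions, so these black holes are not isometric. This proves statement 5 and completes the proof of the theorem.

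\section{Physical Quantities}

In the formulas for the charges, $m,h,p,z,W$ stand for their values at $y=0$.

\subsection{Mass and tension}

Expanding (\ref{solution}) at infinity, we find $g_{tt}=-1+c_t/r+O(r^{-2})$ and $g_{\psi\psi}=1+c_\psi/r+O(r^{-2})$, with
\[
c_t=2r_\infty\left(m+\tfrac13z\right),\qquad c_\psi=-r_\infty\left(W-m-\tfrac13z\right).
\]
The generalized Komar integrals of \cite{NY1} for the mass and the tension give
\begin{equation}\label{MT}
M=\frac L4(2c_t-c_\psi)=\pi r_\infty^2(3m+z+W),\qquad
\mathcal T=\frac14(c_t-2c_\psi)=\frac12r_\infty W .
\end{equation}
For fixed $r_+$ and $L$, these two numbers determine $z$ and $W$. They therefore determine $D$, $\Sigma$, and the point $(m,h,p)$ up to the sign of $(h,p)$. So for every coupling the data $(r_+,L,M,\mathcal T)$ fix the solution up to the sign of $F$, as was used above.

The effective current of \cite{NY1} is
\begin{equation}
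J=-\lim_{r\to\infty}r^2\partial_r\Phi=-r_\infty p,\qquad\mbox{so that}\qquad \Psi J=-2\pi r_\infty^2z .
\end{equation}
The intrinsic mass of the black hole is
\begin{equation}
M_H=\frac{\kappa_HA_H}{4\pi}=\frac12Lr_+=4\pi r_\infty^2m .
\end{equation}
The area is the horizon value of $16\pi^2e^{2b+c}$. By (\ref{solution}) and (\ref{quad}) it equals
\begin{equation}\label{area}
A_H=16\pi^2r_\infty r_+^2\,e^{\mathcal I/2},\qquad \mathcal I=\int_{-\infty}^0\frac{W+z-m}W\,dy .
\end{equation}

\subsection{Nut charge and potential}

The nut charge is $N=r_\infty/2$. Let $\xi=\partial_t$ and $k=\partial_\psi$. In \cite{NY1} the nut potential is defined by
\[
d\chi=i_\xi i_k\star dk-4\Phi\,i_\xi i_ke^{-2a\varphi}\star F,\qquad \chi|_{r=\infty}=0 .
\]
For (\ref{solution}), and with the orientation of \cite{NY1}, this reads
\[
d\chi=-\frac{r_\infty e^{2y}(1+4h^2)}{r(r-r_+)}\,dr=-\frac{e^y(1+4h^2)}W\,dy=-d\big[e^y(W+z-m)\big],
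\]
where the last step uses (\ref{aux}). The square bracket vanishes on the inner boundary. Hence the value of the potential at the horizon or at the nut is
\begin{equation}\label{chi}
\chi=(W+z-m)|_{y=0} .
\end{equation}

\section{Smarr-like Relations and First Law}

Combining (\ref{MT})--(\ref{chi}), we obtain
\begin{equation}\label{smarr}
\mathcal TL=\tfrac12M_H+LN\chi+\Psi J,\qquad M=M_H+\tfrac12LN\chi .
\end{equation}
Thus the relations found in \cite{NY1} for $a^2=8/3$ hold unchanged for all couplings. The coupling enters a further, quadratic relation, which is (\ref{W}) at $y=0$:
\begin{equation}
4\mathcal T^2+4J^2=r_\infty^2+\frac{r_+^2}4+\frac{\Psi^2}{4\pi^2}+\frac{2r_+\Psi J}L-4\Big(a^2+\frac13\Big)\frac{\Psi^2J^2}{L^2} .
\end{equation}

To derive the first law, regard $\mathcal I$ as a function on the surface swept by the black hole orbits, so that $\mathcal I'=(W+z-m)/W$. We claim that the 1-form
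\[
\Theta=d(W+z-m)-4p\,dh-m\,d\mathcal I
\]
vanishes on this surface. Its component along the flow is
\[
\frac{1+m^2+4D-2mz-\gamma z^2}W-W=0 .
\]
Its component at fixed $m$ is $\Theta_\delta=\delta W-z\,\delta\beta-m\,\delta\mathcal I$. It obeys
\begin{align*}
\Theta_\delta'+\Theta_\delta&=\delta\frac{1+2D}W-\frac{2\Sigma}W\,\delta\beta-z\,\delta\frac{n-2S}W-m\,\delta\frac{z-m}W\\
&=W^2\,\delta\frac1W+\frac{2\delta D-n\,\delta z}W=0 ,
\end{align*}
by (\ref{W}) and (\ref{dD}). Since $e^y\Theta_\delta\to0$ at the horizon by (\ref{hor}), the claim follows.

At fixed $L$, the identity $\Theta=0$ together with (\ref{MT}) and (\ref{area}) gives
\[
dM=\pi r_\infty^2\,(4\,dm+m\,d\mathcal I+4p\,dh)=\frac{\kappa_H}{8\pi}\,dA_H-J\,d\Psi .
\]
The remaining variation is a rescaling of all lengths, under which $M$, $A_H$, $L$ and $\Psi$ have weights $2,3,1,1$. Eliminating $\chi$ from (\ref{smarr}) gives $2M=\frac3{8\pi}\kappa_HA_H+\mathcal TL-J\Psi$, which fixes the coefficient of $dL$. We arrive at the first law
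\begin{equation}
dM=\frac{\kappa_H}{8\pi}\,dA_H+\mathcal T\,dL-J\,d\Psi ,
\end{equation}
valid for every coupling and on every branch of solutions. It is the Taub-Nut counterpart of the first law for magnetized black holes on Kaluza-Klein bubbles \cite{YN}. For the monopoles only the component of $\Theta$ along $\Gamma$ is needed, and the same law holds without the area term.

\end{document}
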